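\documentclass[a4paper,reqno]{amsart}

\usepackage[main=british]{babel}
\usepackage[T1]{fontenc}
\usepackage{microtype,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainresult}{Main result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
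\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inp}{\langle}{\rangle}

\begin{document}

\title[Fibrations of SKT manifolds]{Hodge theory and positivity for
fibrations of SKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By the recently proved conjecture of Fino and Vezzoni, a compact SKT
  manifold that is not K\"ahler carries no balanced metric.
  We show that the Hodge theory of K\"ahler fibrations nevertheless
  extends to such manifolds, in all dimensions, once cohomology is
  twisted by the torsion three-form.
  For any fibration with SKT total space, the twisted cohomology of
  the smooth fibres is a polarised variation of Hodge structure.
  Its monodromy is semi-simple when the base is compact and balanced.
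  For a submersion onto a compact K\"ahler manifold, the twisted Leray
  spectral sequence degenerates at the third page.
  We deduce Fujita's semi-positivity theorem for the direct image of
  the relative canonical bundle, provided that the general fibre has
  no \( \partial \)-exact holomorphic forms of even codegree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian metric with fundamental form \( \sigma \) is \emph{strong
K\"ahler with torsion (SKT)} if \( \partial\db\sigma = 0 \).
It is \emph{balanced} if \( \sigma \) is co-closed.
Fino and Vezzoni~\cite{FV} conjectured that a compact complex manifold
with a metric of each kind is K\"ahler.
Freibert and Swann~\cite{FS} proved this for two-step solvmanifolds of
pure type or of dimension six, Kwong~\cite{Kw} for compact quotients
of homogeneous spaces with compact isotropy, and Ren and
Tang~\cite{RT} for threefolds.
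The general case has now been settled by Chen and Zheng~\cite{CZ} and
by Conti and Marigliano~\cite{CM}.

This leaves the problem of understanding the SKT manifolds that are
not K\"ahler.
Many known examples are fibrations, notably those given by the twist
and shear constructions~\cite{Sw,FS}, and the SKT condition restricts
how their fibres may vary.
For instance, a two-step solvable SKT Lie algebra with complex derived
algebra acts on that ideal by skew-Hermitian maps~\cite[\S4.3]{FS}.
Similarly, an SKT twistor space is K\"ahler~\cite{Ve}.

In K\"ahler geometry, restrictions of this sort come from four general
theorems.
The cohomology of the fibres is a polarised variation of Hodge
structure (Griffiths~\cite{Gr}), its monodromy is semi-simple
(Deligne~\cite{D2}), the direct image of the relative canonical bundle
is semi-positive (Griffiths and Fujita~\cite{Gr,Fu}), and the Leray
spectral sequence of a submersion degenerates (Blanchard and
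Deligne~\cite{Bl,D1}).
For general compact complex manifolds this theory breaks down, even
when the fibres are tori, see Example~\ref{ex:twistor}.

\begin{question}
  \label{quest:main}
  Which of these theorems hold when the total space is only SKT?
\end{question}

The first difficulty is that the de Rham cohomology of an SKT manifold
need not have a Hodge decomposition.
Cavalcanti~\cite{Ca} discovered that one does get a decomposition
after twisting the exterior derivative by the closed three-form
\( H = i(\db - \partial)\sigma \).
We show that this twisted cohomology is the right object for
Question~\ref{quest:main}.
For the positivity statement we need the following condition on a
compact complex manifold of complex dimension~\( n \):
\begin{equation}
  \label{eq:star}
  \tag{\( * \)}
  \text{every \( \partial \)-exact holomorphic \( p \)-form with
  \( n-p \) even is zero.}
\end{equation}
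It does not involve a metric.
It holds when \( n \leqslant 3 \), for K\"ahler manifolds, and for the
usual non-K\"ahler torus bundles over them, see
Proposition~\ref{pro:star}.

\begin{mainresult}
  Let \( f\colon X \to Y \) be a surjective holomorphic map with
  connected fibres between compact complex manifolds, with \( X \) SKT
  and \( Y \) balanced.
  Let \( B \subset Y \) be the set of regular values.
  \begin{enumerate}
  \item[\textup{(a)}] The twisted cohomology groups of the fibres form
    a polarised real variation of Hodge structure over~\( B \).
  \item[\textup{(b)}] Its monodromy representation is semi-simple.
  \item[\textup{(c)}] If the general fibre satisfies~\eqref{eq:star},
    then \( f_*K_{X/Y} \) is a direct summand of the top Hodge bundle
    over~\( B \), and its \( L^2 \)-metric is Nakano semi-positive
    there.
    If moreover \( Y \) is a curve, then \( f_*K_{X/Y} \) is nef.
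  \item[\textup{(d)}] If \( f \) is a submersion and \( Y \) is
    K\"ahler, then the twisted Leray spectral sequence degenerates
    at~\( E_3 \).
  \end{enumerate}
\end{mainresult}

The fibres need not be K\"ahler, and no group action is assumed.
Part~(a) is local on the base and needs no hypothesis on~\( Y \).
In~(d), the page \( E_3 \) cannot be replaced by~\( E_2 \).

The answer to Question~\ref{quest:main} is incomplete in one respect:
we have not been able to remove~\eqref{eq:star} from~(c).
Without it, we only embed \( f_*K_{X/Y} \) in a semi-positive summand
that also contains \( \partial \)-exact forms of lower degree.
Example~\ref{ex:exact} shows that such forms can occur on an SKT
manifold, but it is not a counterexample to semi-positivity.

The closest earlier work is that of Cavalcanti, which treats the
cohomology of a single manifold, and that of Baraglia~\cite{Ba}, who
constructed variations of Hodge structure for families of generalised
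complex and generalised K\"ahler manifolds.
Part~(c) needs an idea that has no counterpart in the K\"ahler case.
The top Hodge bundle consists of holomorphic forms of mixed degree,
and \( f_*K_{X/Y} \) is just a sub-bundle of it, so it does not
inherit positivity.
We cut it out by a second filtration, the filtration by degree, which
is flat.
Semi-simplicity then forces it to split off.

The paper is organised as follows.
The twisted Hodge structure of one manifold, its polarisation and the
degree filtration are described in~\S\ref{sec:prelims}.
Part~(a) is Theorem~\ref{th:VHS} in~\S\ref{sec:families}.
In~\S\ref{sec:global} we prove (b) in Theorem~\ref{th:semisimple},
(c) in Theorems~\ref{th:positivity} and~\ref{th:nef}, and (d) in
Theorem~\ref{th:Leray}.
One consequence, Corollary~\ref{co:torus}, is a counterpart, with no
invariance assumption, of the result of~\cite{FS} on complex derived
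algebras.

\section{Preliminaries}
\label{sec:prelims}

Manifolds are connected, dimensions are complex, and forms have
complex coefficients.

\subsection{Twisted cohomology}

On a complex manifold with an SKT metric, put
\begin{equation*}
  H \coloneqq i(\db - \partial)\sigma, \qquad
  d_H \coloneqq d - H\wedge{}.
\end{equation*}
The form \( H \) is real and closed, so \( d_H^2 = 0 \).
The cohomology of \( d_H \) on forms of all degrees is the
\emph{twisted cohomology}~\( H_H \).
It has a real structure and is graded by parity.
For any two-form~\( \beta \), we have
\begin{equation}
  \label{eq:B-field}
  d_{H+d\beta}(e^{\beta}\wedge\alpha) = e^{\beta}\wedge d_H\alpha.
\end{equation}
In particular,
\begin{equation}
  \label{eq:conjugate}
  d_H(e^{i\sigma}\wedge\varphi)
  = e^{i\sigma}\wedge
  (\partial\varphi + \db\varphi + 2i\,\partial\sigma\wedge\varphi).
\end{equation}

Let \( \alpha\mapsto\alpha^t \) be the anti-automorphism that acts as
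\( (-1)^{k(k-1)/2} \) on \( k \)-forms.
If \( \alpha \) has parity~\( k \), then
\( (d\alpha)^t = (-1)^k d(\alpha^t) \) and
\( (H\wedge\alpha)^t = -\alpha^t\wedge H \).
Hence
\begin{equation}
  \label{eq:Stokes}
  (-1)^k d(\alpha^t\wedge\alpha')
  = (d_H\alpha)^t\wedge\alpha' + \alpha^t\wedge d_H\alpha'.
\end{equation}

For the rest of this section, \( M \) is a compact SKT manifold of
dimension~\( n \).
We use the Hermitian version of the Mukai pairing,
\begin{equation*}
  Q(\alpha,\alpha') \coloneqq
  i^n\int_M \alpha^t\wedge\overline{\alpha'}.
\end{equation*}
By~\eqref{eq:Stokes}, \( d_H \) is skew-adjoint for~\( Q \), so
\( Q \) descends to \( H_H(M) \).

\subsection{The Hodge structure}

Define sub-bundles of \( \Lambda^*T^*M\otimes\bC \) by
\begin{equation*}
  F^p \coloneqq e^{i\sigma}\wedge
  \bigoplus_{q\leqslant n-p}\Lambda^{*,q},
  \qquad
  W^{p,q} \coloneqq F^p\cap\overline{F^q}
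  \quad\text{for \( p+q=n \)}.
\end{equation*}

\begin{lemma}
  \label{le:algebra}
  The \( W^{p,q} \) give an orthogonal decomposition of
  \( \Lambda^*T^*M\otimes\bC \), with
  \( F^p = \bigoplus_{r\geqslant p}W^{r,n-r} \).
  If \( C \) acts as \( (-1)^q \) on \( W^{p,q} \), then
  \( Q(\alpha,\alpha') = \inp{C\alpha,\alpha'}_{L^2} \).
\end{lemma}

\begin{proof}
  At a point, choose an orthonormal coframe \( x_j,y_j \) with
  \( \zeta_j = x_j+iy_j \) of type \( (1,0) \), and put
  \( \sigma_j = x_j\wedge y_j \).
  The exterior algebra on \( x_j,y_j \) has an orthogonal basis made
  of the two pairs
  \begin{equation*}
    1+i\sigma_j,\ \zeta_j
    \qquad\text{and}\qquad
    1-i\sigma_j,\ \bar\zeta_j.
  \end{equation*}
  The products \( \alpha_1\wedge\dots\wedge\alpha_n \) of such
  elements are an orthogonal basis of the whole algebra.
  If \( q \) of the factors come from the second pair, then the
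  product lies in \( F^{n-q} \), and its conjugate lies in \( F^q \).
  Counting dimensions, these products span \( W^{n-q,q} \), and the
  first statement follows.

  For \( \alpha_j,\alpha'_j \) in the \( j \)th basis, the two-form
  part of \( \alpha_j^t\wedge\overline{\alpha'_j} \) is
  \( \mp i\inp{\alpha_j,\alpha'_j}\sigma_j \), with the upper sign
  when \( \alpha_j \) is in the first pair.
  In
  \begin{equation*}
    \alpha_n^t\wedge\dots\wedge\alpha_1^t\wedge
    \overline{\alpha'_1}\wedge\dots\wedge\overline{\alpha'_n}
  \end{equation*}
  we may extract these two-forms one at a time from the middle.
  So the top-degree part is
  \( (-i)^n(-1)^q\inp{\alpha,\alpha'}\vol \), as required.
\end{proof}

The decomposition in the next result is due to Cavalcanti~\cite{Ca}.
We include a short proof, as we need the polarisation and the
formula~\eqref{eq:homotopy}.

\begin{proposition}
  \label{pro:Hodge}
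  Let \( H^{p,q} \) be the space of \( d_H \)-closed sections
  of~\( W^{p,q} \).  Then
  \begin{equation*}
    H_H(M) = \bigoplus_{p+q=n}H^{p,q}
  \end{equation*}
  is a real Hodge structure of weight~\( n \).
  The sum is \( Q \)-orthogonal and \( (-1)^qQ \) is positive definite
  on~\( H^{p,q} \).
  A class lies in \( \bigoplus_{r\geqslant p}H^{r,n-r} \) if and only
  if it is represented by a section of~\( F^p \).
\end{proposition}

\begin{proof}
  By~\eqref{eq:conjugate}, \( d_H \) maps sections of \( F^p \) to
  sections of \( F^{p-1} \).
  As \( d_H \) is real, the same holds for the conjugate filtration.
  Thus \( d_H = \delta_- + \delta_0 + \delta_+ \), where these three
  operators change \( p \) by \( -1 \), \( 0 \) and~\( 1 \).
  From \( d_H^2=0 \), we get \( \delta_\pm^2 = 0 \) and
  \( \delta_0\delta_+ + \delta_+\delta_0 = 0 \).

  Since \( d_H \) is skew-adjoint for~\( Q \), Lemma~\ref{le:algebra}
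  gives
  \( d_H^* = -Cd_HC = \delta_- - \delta_0 + \delta_+ \).
  The elliptic operator \( \Delta \coloneqq (d_H+d_H^*)^2 \) is
  therefore
  \begin{equation}
    \label{eq:homotopy}
    \Delta = 4(\delta_+\delta_- + \delta_-\delta_+)
    = 4(d_H\delta_+ + \delta_+d_H).
  \end{equation}
  So \( \Delta \), its Green operator and the harmonic projection all
  preserve each~\( W^{p,q} \).
  A closed section of \( W^{p,q} \) is killed by
  \( \delta_-,\delta_0,\delta_+ \) separately, and hence is harmonic.
  The statements now follow from the Hodge theorem and
  Lemma~\ref{le:algebra}.
\end{proof}

\begin{remark}
  This polarised Hodge structure depends only on the Aeppli class
  of~\( \sigma \).
  Indeed, let \( \sigma' = \sigma + (da)^{1,1} \) with
  \( a = \alpha+\bar\alpha \) and \( \alpha \) of type~\( (1,0) \).
  Then \( H' = H + d\beta \) for the real form
  \( \beta = i(\partial\alpha - \db\bar\alpha) \), and
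  \( \beta + i\sigma = i\sigma' + 2i\,\partial\alpha - i\,da \).
  Now \( e^{-i\,da} \) acts trivially on twisted cohomology, and
  \( e^{2i\partial\alpha} \) preserves the anti-holomorphic degree.
  So \( e^\beta \) is a real \( Q \)-isometry that matches the two
  Hodge filtrations.
\end{remark}

\subsection{Holomorphic forms and the degree filtration}

By~\eqref{eq:conjugate}, the top piece \( V \coloneqq H^{n,0} \)
consists of the forms \( e^{i\sigma}\wedge\varphi \) with
\( \varphi = \sum_p\varphi_p \in \bigoplus_p\Omega^{p,0}(M) \) and
\begin{equation}
  \label{eq:twistedholomorphic}
  \partial\varphi_p = 0,\qquad
  \db\varphi_p + 2i\,\partial\sigma\wedge\varphi_{p-2} = 0
  \qquad\text{for all \( p \)}.
\end{equation}
It contains \( H^0(M,K_M) \), and on this subspace \( Q \) is the
usual \( L^2 \)-product \( i^{n^2}\int_M\varphi\wedge\bar\varphi \).

\begin{definition}
  The \emph{degree filtration} of \( H_H(M) \) is given by the
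  subspaces \( D^k \) of classes that have a representative with no
  components of degree less than~\( k \).
\end{definition}

\begin{lemma}
  \label{le:cut}
  We have \( H^0(M,K_M)\subset V\cap D^n \), with equality if \( M \)
  satisfies~\eqref{eq:star}.
\end{lemma}

\begin{proof}
  The inclusion is clear.
  Let \( u = [e^{i\sigma}\wedge\varphi] \) be a non-zero element of
  \( V\cap D^n \).
  Both spaces are graded by parity, so we may assume that \( u \) is
  even or odd.
  If its parity differs from that of~\( n \), then
  \( u\in D^{n+1} \).
  This gives \( Q(u,u)=0 \) for degree reasons, contradicting
  Proposition~\ref{pro:Hodge}.

  So the lowest non-zero component \( \varphi_p \) has \( n-p \) even,
  and it is holomorphic by~\eqref{eq:twistedholomorphic}.
  Suppose \( p<n \).
  There is a form \( \gamma \) such that
  \( e^{i\sigma}\wedge\varphi - d_H\gamma \) has no components of
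  degree less than~\( n \).
  As \( H \) has no \( (3,0) \)-part, the \( (p,0) \)-part of this
  relation reads \( \varphi_p = \partial\gamma^{p-1,0} \).
  This contradicts~\eqref{eq:star}, so \( p=n \).
\end{proof}

\begin{proposition}
  \label{pro:star}
  A compact complex manifold satisfies~\eqref{eq:star} in each of the
  following cases:
  \begin{enumerate}
  \item[\textup{(i)}] its dimension is at most three,
  \item[\textup{(ii)}] it is K\"ahler,
  \item[\textup{(iii)}] it is a holomorphic principal torus bundle
    over a K\"ahler manifold, with a connection whose curvature is of
    type~\( (1,1) \).
  \end{enumerate}
\end{proposition}

\begin{proof}
  A \( \partial \)-exact holomorphic form of top degree vanishes by
  Stokes' theorem.
  If \( \partial h \) is holomorphic for a function~\( h \), then
  \( h \) is pluriharmonic and so constant.
  This proves~(i).
  In case~(ii), holomorphic forms are harmonic, so no non-zero one is
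  \( \partial \)-exact.

  For~(iii), let \( \varphi = \partial\chi \) be holomorphic.
  A compact complex torus acts trivially on the finite-dimensional
  space of holomorphic forms, so by averaging we may take \( \chi \)
  to be invariant.
  Write \( \chi = \sum_I\chi_I\wedge\alpha^I \), where the
  \( \alpha^j \) are the connection \( (1,0) \)-forms and the
  \( \chi_I \) come from the base.
  As \( \partial\alpha^j=0 \), we have
  \( \varphi = \sum_I\partial\chi_I\wedge\alpha^I \).
  If \( I \) has maximal length among those with
  \( \partial\chi_I\ne0 \), then \( \db\varphi=0 \) shows that
  \( \partial\chi_I \) is holomorphic.
  This is impossible on a K\"ahler base, so \( \varphi=0 \).
\end{proof}

\begin{example}
  \label{ex:exact}
  Consider a two-step nilmanifold with invariant \( (1,0) \)-forms
  satisfying
  \begin{equation*}
    d\zeta^1 = 0 = d\zeta^2,\qquad d\zeta^3 = \zeta^{12},\qquad
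    d\zeta^4 = \tau \coloneqq \zeta^{1\bar1}+\zeta^{2\bar2},
  \end{equation*}
  and put \( \sigma = i(\tau + 2\zeta^{3\bar3} + \zeta^{4\bar4}) \).
  Then
  \( \partial\sigma = i(2\zeta^{12\bar3} + \zeta^4\wedge\tau) \) and
  \( \db\partial\sigma = i(2\zeta^{12\bar1\bar2} + \tau^2) = 0 \), so
  the metric is SKT.
  The form \( \varphi=\zeta^{12} \)
  satisfies~\eqref{eq:twistedholomorphic}, and
  \( e^{i\sigma}\wedge\varphi - d_H\zeta^3 \) has no components of
  degree less than four.
  Thus \( V\cap D^4 \) is strictly larger than \( H^0(M,K_M) \).
\end{example}

\section{Families of SKT manifolds}
\label{sec:families}

In this section, \( f\colon X\to B \) is a proper holomorphic
submersion with connected fibres \( X_b \) of dimension~\( n \), and
\( X \) has an SKT metric.
Neither \( X \) nor \( B \) need be compact.
The metric restricts to an SKT metric on each fibre, and \( H \)
restricts to the corresponding three-form.

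\subsection{The flat connection}

Let \( U\subset B \) be a coordinate ball and \( o\in U \).
Choose a smooth trivialisation \( f^{-1}(U)\cong U\times X_o \) that
is the identity on~\( X_o \).
As \( H \) is closed on~\( X \), we have
\begin{equation}
  \label{eq:trivialise}
  H = \pr^*(H|_{X_o}) + d\beta
\end{equation}
for some real two-form \( \beta \) that restricts to zero
on~\( X_o \).

For \( b\in U \), the restriction map
\( H_H(f^{-1}(U))\to H_H(X_b) \) is an isomorphism.
Indeed, filtering by degree gives finite spectral sequences that start
from de Rham cohomology, and there restriction is an isomorphism.
So the spaces \( H_H(X_b) \) are the fibres of a flat bundle
\( (\cH,\nabla) \) with a flat real structure.
By~\eqref{eq:B-field}, the flat section over \( U \) through
\( [\alpha]\in H_H(X_o) \) is represented by
\( e^\beta\wedge\pr^*\alpha \).

\begin{lemma}
  \label{le:flat}
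  The pairing \( Q \) is flat, and the subspaces \( D^k \) form flat
  sub-bundles \( \cD^k\subset\cH \).
  If \( H \) is exact on the fibres, then \( \cD^k/\cD^{k+1} \) is the
  flat bundle \( R^kf_*\bC \).
\end{lemma}

\begin{proof}
  If \( \alpha,\alpha' \) are \( d_H \)-closed on \( f^{-1}(U) \),
  then \( \alpha^t\wedge\overline{\alpha'} \) is closed
  by~\eqref{eq:Stokes}, so its fibre integral is constant.
  The map \( \alpha\mapsto e^\beta\wedge\pr^*\alpha \) does not lower
  degrees, and any point of \( U \) may be taken as~\( o \).
  Thus parallel transport preserves~\( D^k \).
  On the component of lowest degree it is the ordinary parallel
  transport.
  When \( H \) is exact on a fibre, \eqref{eq:B-field}~shows that this
  component identifies \( D^k/D^{k+1} \) with \( H^k(X_b,\bC) \).
\end{proof}

\begin{lemma}
  \label{le:GaussManin}
  Let \( \alpha \) be a form on \( f^{-1}(U) \) whose restrictions
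  \( \alpha_b \) to the fibres are \( d_H \)-closed.
  Then \( u(b) = [\alpha_b] \) is a smooth section of~\( \cH \), and
  \begin{equation*}
    \nabla_Zu = \bigl[(\tilde Z\hook d_H\alpha)|_{X_b}\bigr]
  \end{equation*}
  for any \( Z\in T_bB\otimes\bC \) and any lift \( \tilde Z \)
  along~\( X_b \).
\end{lemma}

\begin{proof}
  The form \( d_H\alpha \) restricts to zero on the fibres.
  So \( (\tilde Z\hook d_H\alpha)|_{X_b} \) is independent of the
  lift, and it is multiplied by \( e^{-\beta} \) when \( d_H\alpha \)
  is.
  By \eqref{eq:B-field} and~\eqref{eq:trivialise}, we may thus assume
  that \( H = \pr^*(H|_{X_o}) \).
  In real coordinates \( x^j \) on~\( U \), write
  \( \alpha = \alpha_b + \sum_jdx^j\wedge\alpha'_j + \cdots \), where
  the omitted terms are at least quadratic in the~\( dx^j \).
  Contracting \( d_H\alpha \) with \( \partial/\partial x^j \) and
  restricting to a fibre gives
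  \( \partial\alpha_b/\partial x^j - d_H\alpha'_j \), whose class is
  \( \partial u/\partial x^j \).
\end{proof}

\subsection{Transversality}

\begin{theorem}
  \label{th:VHS}
  The Hodge structures of Proposition~\ref{pro:Hodge} make
  \( (\cH,\nabla,Q) \) into a polarised real variation of Hodge
  structure of weight~\( n \) over~\( B \).
  If \( \cV \) is its top Hodge bundle, then holomorphic sections of
  \( f_*K_{X/B} \) are holomorphic sections of~\( \cV \), and their
  Hodge norms are their \( L^2 \)-norms.
\end{theorem}

\begin{proof}
  The space \( H^{p,q}(X_b) \) is the kernel of \( \Delta \) on
  \( W^{p,q} \), and this is a smooth family of self-adjoint elliptic
  operators.
  The dimensions of the kernels are upper semi-continuous in~\( b \)
  and have constant sum, so they are constant.
  By~\cite{KS}, the kernels form smooth sub-bundles
  \( \cH^{p,q}\subset\cH \), and the Green operators depend smoothly
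  on~\( b \).
  Put \( \cF^p = \bigoplus_{r\geqslant p}\cH^{r,n-r} \).
  In view of Proposition~\ref{pro:Hodge} and Lemma~\ref{le:flat}, we
  only have to show that
  \begin{equation}
    \label{eq:transversality}
    \nabla_{\bar Z}\cF^p\subset\cF^p,\qquad
    \nabla_Z\cF^p\subset\cF^{p-1}
  \end{equation}
  for all \( Z \) of type~\( (1,0) \).

  Represent a local section \( u \) of \( \cF^p \) by its harmonic
  forms.
  Using a smooth complex-linear splitting of
  \( T^{1,0}X\to f^*T^{1,0}B \), extend these to a form
  \( e^{i\sigma}\wedge\varphi \) on~\( X \), where \( \varphi \) has
  anti-holomorphic degree at most~\( n-p \).
  Equation~\eqref{eq:conjugate} holds on~\( X \).  It gives
  \begin{equation*}
    d_H(e^{i\sigma}\wedge\varphi) = e^{i\sigma}\wedge\psi,\qquad
    \psi \coloneqq \partial\varphi + \db\varphi +
    2i\,\partial\sigma\wedge\varphi,
  \end{equation*}
  and \( \psi \) has anti-holomorphic degree at most \( n-p+1 \).
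  Moreover, \( \psi \) restricts to zero on the fibres, so the term in
  which a lift is contracted with \( e^{i\sigma} \) does not
  contribute to Lemma~\ref{le:GaussManin}.
  For a lift \( \tilde Z \) of type \( (1,0) \), we get
  \begin{equation*}
    \nabla_Zu =
    \bigl[e^{i\sigma}\wedge(\tilde Z\hook\psi)|_{X_b}\bigr],\qquad
    \nabla_{\bar Z}u =
    \bigl[e^{i\sigma}\wedge(\bar{\tilde Z}\hook\psi)|_{X_b}\bigr].
  \end{equation*}
  The first representative is a section of \( F^{p-1} \) and the
  second is a section of~\( F^p \).
  The last statement of Proposition~\ref{pro:Hodge} now
  gives~\eqref{eq:transversality}.

  Finally, a holomorphic section \( u \) of \( f_*K_{X/B} \) is
  represented by an \( (n,0) \)-form \( \varphi \) such that
  \( \varphi\wedge f^*(dt^1\wedge\dots\wedge dt^m) \) is holomorphic,
  where the \( t^j \) are holomorphic coordinates on~\( B \).
  Then \( \bar{\tilde Z}\hook\db\varphi \) restricts to zero on the
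  fibres.
  We have \( \bar{\tilde Z}\hook\partial\varphi=0 \), and
  \( \bar{\tilde Z}\hook(\partial\sigma\wedge\varphi) \) has type
  \( (n+2,0) \), so it also restricts to zero.
  Hence \( \nabla_{\bar Z}u=0 \).
  The norms were compared after~\eqref{eq:twistedholomorphic}.
\end{proof}

We will use the following standard facts about a polarised variation
of Hodge structure~\cite{Gr,GS}.
The connection splits as
\begin{equation*}
  \nabla = \nabla^u + \theta + \theta^*.
\end{equation*}
Here \( \nabla^u \) preserves each \( \cH^{p,q} \) and the Hodge
metric \( Q(C\,\cdot\,,\,\cdot\,) \), the \emph{Higgs field}
\( \theta = \sum_j\theta_j\,dt^j \) maps \( \cH^{p,q} \) to
\( \cH^{p-1,q+1} \), and \( \theta^* \) is its adjoint.
Flatness gives \( \nabla^u_{\bar k}\theta_j=0 \).
On~\( \cV \), the connection \( \nabla^u \) is the Chern connection,
and its curvature \( R \) satisfies
\begin{equation}
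  \label{eq:curvature}
  \sum_{j,k}\inp{R_{j\bar k}u_j,u_k}
  = \norm[\Big]{\sum_j\theta_ju_j}^2 \geqslant 0.
\end{equation}
Thus \( \cV \) is Nakano semi-positive.
Lastly, there is a Schwarz lemma: along any holomorphic disc
in~\( B \), \( \norm{\theta}^2 \) is at most a fixed multiple of the
Poincar\'e metric.

\section{Fibrations of compact SKT manifolds}
\label{sec:global}

From now on, \( f\colon X\to Y \) and \( B \) are as in the Main
result, and \( m=\dim Y \).
The set \( Y\setminus B \) is a proper analytic subset, and
Theorem~\ref{th:VHS} applies over~\( B \).

\subsection{Semi-simplicity}

The argument in this subsection is the one used for complex variations
of Hodge structure and harmonic bundles, see~\cite{D3,Co,Si}.
We give it in full, since \( \cH \) has no evident integral structure
and \( Y \) need not be K\"ahler.

\begin{theorem}
  \label{th:semisimple}
  Every flat sub-bundle \( \cL\subset\cH \) is parallel for
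  \( \nabla^u \), and its orthogonal complement for the Hodge metric
  is flat.
  In particular, the monodromy representation is semi-simple.
\end{theorem}

\begin{proof}
  Let \( \pi \) be the orthogonal projection onto~\( \cL \), and put
  \( \Psi = \theta+\theta^* \).
  Flatness of \( \cL \) says that
  \( (1-\pi)(\nabla^u\pi)\pi = -(1-\pi)\Psi\pi \).
  Along real vectors, \( \nabla^u\pi \) is self-adjoint and
  interchanges \( \cL \) and~\( \cL^\perp \).  Hence
  \begin{equation}
    \label{eq:dpi}
    \nabla^u\pi = -(1-\pi)\Psi\pi - \pi\Psi(1-\pi).
  \end{equation}
  Consider the \( (1,0) \)-form
  \( \gamma \coloneqq \tr(\pi\theta) \) on~\( B \).
  From \eqref{eq:dpi} and \( \nabla^u_{\bar k}\theta_j=0 \), we get
  \begin{equation*}
    \partial_{\bar k}\tr(\pi\theta_j)
    = -\tr\bigl((1-\pi)\theta_k^*\pi\theta_j\bigr)
    - \tr\bigl(\pi\theta_k^*(1-\pi)\theta_j\bigr)
    = -\inp[\big]{[\theta_j,\pi],[\theta_k,\pi]}.
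  \end{equation*}
  Therefore
  \begin{equation}
    \label{eq:positiveform}
    i\db\gamma = i\sum_{j,k}\inp[\big]{[\theta_j,\pi],[\theta_k,\pi]}
    \,dt^j\wedge d\bar t^k \geqslant 0.
  \end{equation}

  Blowing up centres outside~\( B \), we may assume that
  \( Y\setminus B \) is a divisor with simple normal crossings.
  The new \( Y \) is still balanced by~\cite{AB}.
  Let \( \rho \) be the fundamental form of a balanced metric.
  In coordinates where the divisor is \( t^1\dotsm t^r=0 \), put
  \begin{equation*}
    P \coloneqq 1 + \sum_{j=1}^r
    \frac{1}{\abs{t^j}\,\abs{\log\abs{t^j}}}.
  \end{equation*}
  This function is square integrable near the origin, and the Schwarz
  lemma gives \( \abs{\gamma}_\rho = O(P) \).

  Let \( s \) be a section defining the divisor, with a Hermitian norm
  such that \( \abs{s}<1/e \).
  Fix a smooth non-increasing function \( \chi \) equal to \( 1 \) on
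  \( (-\infty,0] \) and to \( 0 \) on \( [1,\infty) \), and put
  \( \chi_l = \chi(\log(-\log\abs{s}^2)-l) \).
  These functions have compact support in~\( B \), increase to~\( 1 \),
  and satisfy \( \abs{d\chi_l}_\rho = O(P) \) uniformly in~\( l \).
  As \( d(\rho^{m-1})=0 \), dominated convergence gives
  \begin{equation*}
    \int_B\chi_l\,i\db\gamma\wedge\rho^{m-1}
    = -\int_Bi\db\chi_l\wedge\gamma\wedge\rho^{m-1}
    \longrightarrow 0.
  \end{equation*}
  By~\eqref{eq:positiveform}, we conclude that \( [\theta,\pi]=0 \).
  Then \( [\Psi,\pi]=0 \), so \( \nabla^u\pi=0 \) by~\eqref{eq:dpi},
  and hence \( \nabla\pi=0 \).
\end{proof}

\subsection{Positivity}

By the \emph{general fibre} satisfying~\eqref{eq:star}, we only mean
that \eqref{eq:star} holds for one smooth fibre on which
\( h^0(X_b,K_{X_b}) \) takes its least value.

\begin{theorem}
  \label{th:positivity}
  The intersection \( \cV\cap\cD^n \) is a holomorphic orthogonal
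  direct summand of~\( \cV \).
  It is Nakano semi-positive and contains \( f_*K_{X/Y}|_B \).

  If the general fibre satisfies~\eqref{eq:star}, then
  \( f_*K_{X/Y}|_B = \cV\cap\cD^n \).
  In this case all smooth fibres have the same geometric genus, and
  the \( L^2 \)-metric on \( f_*K_{X/Y}|_B \) is Nakano semi-positive.
\end{theorem}

\begin{proof}
  The bundle \( \cD^n \) is flat by Lemma~\ref{le:flat}, so it is
  \( \nabla^u \)-parallel by Theorem~\ref{th:semisimple}.
  The bundle \( \cV \) is also \( \nabla^u \)-parallel.
  Hence \( \cV\cap\cD^n \) has constant rank~\( r \) and is parallel
  for the Chern connection of~\( \cV \).
  It is thus a holomorphic orthogonal summand, and its curvature is
  the restriction of~\eqref{eq:curvature}.
  The inclusion of \( f_*K_{X/Y}|_B \) follows from
  Theorem~\ref{th:VHS} and Lemma~\ref{le:cut}.

  Lemma~\ref{le:cut} also gives \( h^0(X_b,K_{X_b})\leqslant r \) for
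  all \( b\in B \), with equality when \( X_b \)
  satisfies~\eqref{eq:star}.
  Under our hypothesis the least value is~\( r \), so equality holds
  everywhere.
  By Grauert's theorem, \( f_*K_{X/Y}|_B \) is then a vector bundle
  with fibres \( H^0(X_b,K_{X_b}) \), and the inclusion is a
  holomorphic isometry onto \( \cV\cap\cD^n \).
\end{proof}

Over a curve, the singular fibres are dealt with by a local estimate
that does not use any metric on~\( X \).

\begin{theorem}
  \label{th:nef}
  If \( Y \) is a curve and the general fibre
  satisfies~\eqref{eq:star}, then \( E \coloneqq f_*K_{X/Y} \) is nef.
  In particular, if \( Y \) has genus~\( g \), then
  \begin{equation*}
    h^0(X,K_X)\geqslant (g-1)\,h^0(X_b,K_{X_b})
    \qquad\text{for all \( b\in B \)}.
  \end{equation*}
\end{theorem}

\begin{proof}
  The sheaf \( E \) is torsion-free, hence locally free.
  Let \( t \) be a coordinate centred at a point of
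  \( Y\setminus B \), and let \( s_1,\dots,s_r \) be a local frame
  of~\( E \).
  For \( c\in\bC^r \), put \( s_c = \sum_jc_js_j \).
  We claim that there is an \( \varepsilon>0 \) such that
  \begin{equation}
    \label{eq:lowerbound}
    \norm{s_c(t)}\geqslant\varepsilon\abs{c}
    \qquad\text{for all small \( t\ne0 \)}.
  \end{equation}

  Near a general point of a component of \( f^{-1}(0) \) of
  multiplicity~\( \mu \), choose coordinates \( (z,w) \) with
  \( t=z^\mu \).
  The holomorphic top-degree form
  \( \Omega_c \coloneqq f^*dt\wedge s_c \) may be written as
  \begin{equation*}
    \Omega_c = \sum_{k=0}^{\mu-1}z^k\,u_k(c;t,w)\,
    dz\wedge dw^1\wedge\dots\wedge dw^n,
  \end{equation*}
  with \( u_k \) holomorphic and linear in~\( c \).
  The fibre over \( t\ne0 \) has \( \mu \) sheets in this chart.
  Summing over the sheets and using orthogonality of the characters of
  \( \bZ/\mu \), the density of \( \abs{s_c}^2 \) is
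  \begin{equation*}
    \frac1\mu\sum_k\abs{z}^{2(k+1-\mu)}\abs{u_k}^2
    \geqslant \frac1\mu\sum_k\abs{u_k}^2.
  \end{equation*}
  Integrate over a small polydisc in~\( w \), and sum over disjoint
  charts, one for each component.
  This bounds \( \norm{s_c(t)}^2 \) from below by a Hermitian form
  in~\( c \) that is continuous at \( t=0 \).
  If that form vanishes on \( c \) at \( t=0 \), then \( \Omega_c \)
  vanishes along each component to order at least its multiplicity.
  So \( s_c/t \) is a section of~\( E \), and \( c=0 \).
  This proves~\eqref{eq:lowerbound}.

  Now let \( \nu\colon Y'\to Y \) be a finite map from a smooth curve,
  and let \( \Lambda\subset\nu^*E^* \) be a line sub-bundle.
  For a local generator \( \xi \) of~\( \Lambda \), the function
  \( \log\norm{\xi} \) is subharmonic over~\( B \) by
  Theorem~\ref{th:positivity}.
  It is bounded above near the remaining points
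  by~\eqref{eq:lowerbound}, so it extends subharmonically.
  Hence \( \deg\Lambda\leqslant0 \), which says that \( E \) is nef.

  Finally, \( H^0(X,K_X) = H^0(Y,E\otimes K_Y) \), and by
  Riemann--Roch this has dimension at least \( \deg E + r(g-1) \).
\end{proof}

The next example shows that the SKT condition is needed on the total
space, and not just on the fibres.

\begin{example}
  \label{ex:twistor}
  Let \( f\colon X\to\bP^1 \) be the twistor family of a flat
  hyperk\"ahler four-torus.
  The fibres are K\"ahler, the base is K\"ahler and \( X \) is
  balanced, but \( f_*K_{X/\bP^1} = \cO(-2) \).
  So the conclusion of Theorem~\ref{th:nef} fails, and we recover the
  known fact that \( X \) has no SKT metric.
\end{example}

A two-step solvmanifold whose derived algebra is complex is a
holomorphic family of tori over a torus.
The following result applies to every such family, whether or not its
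complex structure is invariant.

\begin{corollary}
  \label{co:torus}
  Suppose that \( f \) is a submersion and that \( Y \) is a complex
  torus.  Then the monodromy of \( \cH \) is unitary.
  If the fibres are complex tori too, then \( f \) becomes a
  holomorphic principal bundle over a finite \'etale cover of~\( Y \).
\end{corollary}

\begin{proof}
  The torus contains arbitrarily large holomorphic discs in every
  direction, so the Schwarz lemma gives \( \theta=0 \).
  Thus \( \nabla=\nabla^u \) is unitary.

  On a K\"ahler fibre, \( H \) is exact by the
  \( \partial\db \)-lemma.
  So by Lemma~\ref{le:flat}, the monodromy on \( H^1(X_b,\bZ) \) is
  bounded and hence finite.
  For torus fibres, Theorem~\ref{th:positivity} shows that
  \( f_*K_{X/Y} \) is a flat sub-bundle of~\( \cD^n \).
  Its image in \( R^nf_*\bC \) is the line spanned by the class of a
  holomorphic volume form.
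  This line determines \( H^{1,0}(X_b) \) as its annihilator under the
  cup product, so the periods are locally constant.
  By~\cite{FG}, \( f \) is a holomorphic fibre bundle.
  After a finite cover that kills the monodromy, its structure group
  consists of translations.
\end{proof}

\subsection{The Leray spectral sequence}

Let \( f \) be a submersion, so \( B=Y \).
Write \( L^k\subset\Omega^*(X) \) for the ideal generated by
\( f^*\Omega^k(Y) \).
This filtration is preserved by~\( d_H \), and it defines the
\emph{twisted Leray spectral sequence}, with differentials
\( d_r\colon E_r^k\to E_r^{k+r} \), converging to \( H_H(X) \).
Up to sign, \( d_0 \) is the fibrewise operator~\( d_H \).
Since the Green operators depend smoothly on the base point, we have
\( E_1^k = \Omega^k(Y,\cH) \).
Lemma~\ref{le:GaussManin} and the Leibniz rule give \( d_1=\nabla \),
so \( E_2^k = H^k(Y,\cH) \).

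\begin{theorem}
  \label{th:Leray}
  If \( f \) is a submersion and \( Y \) is K\"ahler, then
  \( d_r=0 \) for all \( r\geqslant3 \).
\end{theorem}

We need two results of Deligne.
The first is proved in~\cite[\S2]{Zu}.
For a polarised real variation of Hodge structure of weight~\( n \)
over a compact K\"ahler manifold, put
\( G^a = \bigoplus_{r,s}\Omega^{r,s}(Y,\cF^{a-r}) \).
Then \( \nabla \) is strictly compatible with~\( G \), and \( G \)
induces a Hodge structure of weight \( k+n \) on \( H^k(Y,\cH) \).

The second is the lemma on two
filtrations~\cite[1.3.13 and 1.3.16]{D2}.
Suppose a complex has finite filtrations \( L \) and~\( F \), and give
each page of the spectral sequence of \( L \) the filtration induced
by \( F \) from the previous page.
If \( d_0,\dots,d_{r-1} \) are strictly compatible with these
filtrations, then \( d_r \) is compatible with them.

\begin{proof}[Proof of Theorem~\ref{th:Leray}]
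  Unroll the twisted complex: for \( j\in\bZ \), put
  \( K^j = \Omega^*(X) \), with differential
  \( d_H\colon K^j\to K^{j+1} \), and define
  \begin{equation*}
    F^aK^j \coloneqq e^{i\sigma}\wedge
    \bigoplus_{q\leqslant j-a}\Omega^{*,q}(X).
  \end{equation*}
  By~\eqref{eq:conjugate}, this is a filtration by subcomplexes.
  The spectral sequence of \( L \) on \( K \) has a copy
  \( E_r^{k}(j) \) of \( E_r^k \) in each degree~\( j \), and
  \( d_r \) maps \( E_r^k(j) \) to \( E_r^{k+r}(j+1) \).

  On the graded quotients of~\( L \), multiplication by
  \( e^{i\sigma} \) only involves the restriction of \( \sigma \) to
  the fibres.
  Thus \( F^aE_0^k(j) \) is the sum, over \( r+s=k \), of the
  \( (r,s) \)-forms on \( Y \) with values in sections of the
  fibrewise bundle \( F^{n-j+a+s} \).
  If \( x \) is a \( d_H \)-exact section of \( F^p \) on a fibre,
  then \eqref{eq:homotopy} gives
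  \( x = d_H(4\delta_+\Delta^{-1}x) \), and this primitive is a
  section of \( F^{p+1} \) depending smoothly on the base point.
  Hence \( d_0 \) is strict.

  The induced filtration on \( E_1^k(j) = \Omega^k(Y,\cH) \) is
  \begin{equation*}
    F^a = G^{a+k+n-j}.
  \end{equation*}
  So \( d_1 \) is strict, and \( F \) defines on \( E_2^k(j) \) a real
  Hodge structure of weight
  \begin{equation*}
    (k+n) - 2(k+n-j) = 2j-k-n.
  \end{equation*}
  The target of \( d_r \) thus has weight \( r-2 \) less than its
  source.

  By the lemma on two filtrations, the real map \( d_2 \) is
  compatible with~\( F \).
  It is therefore a morphism of Hodge structures.
  In particular it is strict, and \( E_3^k(j) \) is again a Hodge
  structure of weight \( 2j-k-n \).
  Now \( d_3 \) is a real map, compatible with~\( F \), into a Hodge
  structure of smaller weight, so it vanishes.
  The same argument applies successively to each \( r>3 \).
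\end{proof}

\begin{remark}
  The differential \( d_2 \) need not vanish.
  For a primary Kodaira surface, regarded as a principal elliptic
  bundle over an elliptic curve, \( \cH \) is flat and unitary of rank
  four.
  Its graded pieces are trivial, so it is trivial and \( E_2 \) has
  dimension~\( 16 \).
  On the other hand, the dimension of \( H_H(X) \) is at most the sum
  of the Betti numbers, which is~\( 12 \).
  Thus the twisted cohomology of \( X \) is obtained from that of the
  fibres and the base in exactly one further step.
\end{remark}

As a last application, the torsion of an SKT metric cannot come from a
K\"ahler base.

\begin{corollary}
  Suppose that \( f \) is a submersion and \( Y \) is K\"ahler.
  If the class \( [H] \) lies in \( f^*H^3(Y,\mathbb{R}) \), then
  \( [H]=0 \).
\end{corollary}

\begin{proof}
  Write \( H = f^*h + d\beta \) with \( h \) closed.
  The form \( e^\beta \) satisfies
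  \( d_He^\beta = -f^*h\wedge e^\beta\in L^3 \), so it defines an
  element of \( E_3^0 \).
  By Theorem~\ref{th:Leray}, there is an \( x\in L^1 \) such that
  \( \alpha = e^\beta + x \) is \( d_H \)-closed.
  The component of \( \alpha \) of degree zero is~\( 1 \).
  Hence the part of \( d_H\alpha=0 \) of degree three reads
  \( H = d\alpha_2 \), where \( \alpha_2 \) is the component of degree
  two.
\end{proof}

\end{document}
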